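\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{eg}{Example}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator\hgt{ht}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cH}{{\mathcal H}}

\begin{document}

\title{Self-dual deformations of permutation representations of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rains and Vazirani deformed the action of a Coxeter group on the cosets of a
quasiparabolic subgroup to a Hecke algebra module, and conjectured that this
module has a bar operator. We prove the conjecture for all finite Coxeter
groups, for several families of infinite ones, and for every subgroup of an
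arbitrary Coxeter group which is generated by finite quasiparabolic subgroups.
We also characterize quasiparabolic subgroups by a parity condition, and use
it to prove two other conjectures of Rains and Vazirani for all Coxeter
groups.
\end{abstract}

\tableofcontents

\section{Introduction}

Kazhdan--Lusztig theory \cite{KL} needs two things from a Hecke algebra
module: a standard basis and a bar operator. For the cosets of a parabolic
subgroup both were supplied by Deodhar \cite{Deo}. Rains and Vazirani
\cite{RV} found a much larger class of subgroups $H$ of a Coxeter group $W$,
the quasiparabolic ones, for which $W/H$ indexes the standard basis of a
module. The existence of the bar operator, or equivalently of $R$-polynomials
on $W/H$, was left as a conjecture \cite[\S 8]{RV}, supported by
verifications for individual finite sets.

Two general cases have been settled since. Marberg \cite{Mar} treated
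quasiparabolic conjugacy classes of twisted involutions, and showed that a bar
operator always gives canonical bases and $W$-graphs. Lu \cite{Lu} treated the
finite groups of classical type, by classifying their quasiparabolic subgroups
and checking each one. Recent work on finite groups \cite{Zha} still relies on
this classical case.

Call a Coxeter group {\em admissible} if each irreducible factor is either
finite or of one of the types
\begin{equation}\label{eq:list}
\tilde A_n\ (n\ne 3),\qquad \tilde F_4,\qquad T_{p,q,r}.
\end{equation}
Here $T_{p,q,r}$ is any simply-laced tree made of three paths joined at one
node, so the list includes $\tilde E_6$, $\tilde E_7$, $\tilde E_8$ and all
$E_n$. Our main result, Theorem \ref{thm:main}, is that {\em for any $W$, the
bar operator exists whenever $H$ is generated by quasiparabolic subgroups of
admissible parabolic subgroups}. In particular, the conjecture holds for every
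$H$ when $W$ is admissible, and for every $W$ when $H$ is finite. The proof
uses neither a classification of subgroups nor a computer. We do not settle
the conjecture for all pairs $(W,H)$; Example \ref{eg:limit} shows where our
argument stops.

After recalling definitions in Section \ref{sec:defns}, we show in Section
\ref{sec:parity} that an even subgroup is quasiparabolic exactly when a
certain cocycle modulo $2$ vanishes on its generators. It follows that
quasiparabolic subgroups always generate a quasiparabolic subgroup. It also
follows that the parabolic closure of a quasiparabolic subgroup is standard,
as conjectured in \cite[\S 3]{RV}.

Section \ref{sec:normal} proves Conjecture 1 of \cite[\S 3]{RV}: the natural
normal subgroup of a quasiparabolic subgroup is again quasiparabolic. The
results of these two sections hold for every Coxeter group.

In Section \ref{sec:hecke} we identify the cocycle with the first-order term
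of the bar operator. This gives a converse to the main result: an even
subgroup whose deformation has a bar operator must be quasiparabolic. We then
reduce the existence of the bar operator to a condition on generators of $H$,
which is verified for admissible groups in Section \ref{sec:bar}. Section
\ref{sec:egs} contains examples.

We use \cite{BB} for standard facts about a Coxeter system $(W,S)$, always of
finite rank. We write $R(W)$ for its set of reflections and $m(s,t)$ for the
order of $st$. Parabolic means standard parabolic. A subgroup is {\em even} if
all its elements have even length.

\section{Definitions}\label{sec:defns}

\begin{defn}[\cite{RV}]
Let $X$ be a $W$-set with a function $\hgt:X\to\Z$ such that
$|\hgt(sx)-\hgt(x)|\le 1$ for $s\in S$. It is {\em quasiparabolic} if for all
$r\in R(W)$, $s\in S$ and $x\in X$:
\begin{itemize}
\item[(QP1)] $\hgt(rx)=\hgt(x)$ implies $rx=x$;
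\item[(QP2)] $\hgt(rx)>\hgt(x)$ and $\hgt(srx)<\hgt(sx)$ imply $rx=sx$.
\end{itemize}
A subgroup $H$ is quasiparabolic if $W/H$ is, where the height of a coset is
the least length of its elements.
\end{defn}

We write $x_0$ for the trivial coset, and call $x=wx_0$ a {\em reduced
expression} if $\ell(w)=\hgt(x)$. The set of {\em descents} of $x$ is
$D(x)=\{s\in S:\hgt(sx)<\hgt(x)\}$, and $x$ is {\em $J$-minimal} if it has no
descent in $J\subset S$. If $wx_0$ is reduced, every left descent of $w$ is a
descent of $wx_0$. We need the following results of \cite[\S\S 2,3,5,6]{RV}.

\begin{itemize}
\item[(R1)] Quasiparabolicity is preserved by negating heights and by
restricting to $W_J$. A $W_J$-orbit with heights bounded below has a unique
$J$-minimal element. Its stabilizer $K$ is quasiparabolic in $W_J$, and the
orbit is $W_J/K$ up to a shift of heights.

\item[(R2)] If $H$ is quasiparabolic, so are its even part and its image under
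any homomorphism taking simple reflections to simple reflections or to $1$. If
$H$ is not even, it contains a simple reflection. The even subgroup
\[
\tilde H=\{hs_0^{\ell(h)}:h\in H\}\subset\tilde W=W\times\langle s_0\rangle,
\qquad \langle s_0\rangle\cong A_1,
\]
is also quasiparabolic. Its cosets form the {\em even double cover} of $W/H$,
in which $x$ has preimages $\tilde x$ and $s_0\tilde x$ of heights $\hgt(x)$
and $\hgt(x)+1$.

\item[(R3)] If $H$ is quasiparabolic, the relations $x<rx$ for
$\hgt(x)<\hgt(rx)$ generate a partial order on $W/H$, graded by height. For
$y=wx_0$ reduced, $[x_0,y]$ consists of the elements $w'x_0$ with $w'\le w$ in
the Bruhat order of $W$. Every interval is shellable. If $H$ is even, every
interval of length $2$ has exactly two intermediate elements.
\end{itemize}

Two distinct elements exchanged by a reflection will be called {\em
neighbors}. In a quasiparabolic set they have different heights. Let $L(x)$ be
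the set of neighbors of $x$ of smaller height. The axioms then say that
\begin{equation}\label{eq:order}
\text{if $x<y$ are neighbors, $s\in S$ and $sx\ne y$, then $sx<sy$.}
\end{equation}
With $\triangle$ denoting symmetric difference, this gives
\begin{equation}\label{eq:L}
L(sx)=\begin{cases} sL(x)\,\triangle\,\{x\} & sx\ne x\\
sL(x) & sx=x.\end{cases}
\end{equation}

\begin{lem}\label{lem:permute}
Let $y$ be a $J$-minimal element of a quasiparabolic set $W/H$, and let
$h\in W_J$ fix $y$. Then $h$ permutes $L(y)$, and fixes each $J$-minimal
$c\in L(y)$ of height $\hgt(y)-1$.
\end{lem}

\begin{proof}
By \eqref{eq:order}, $W_J$ preserves the order of any two neighbors lying in
different $W_J$-orbits. No element of $L(y)$ lies in $W_Jy$, which gives the
first claim. In particular $\hgt(hc)\le\hgt(c)$, and $c$ is the only element
of least height in its orbit.
\end{proof}

When stabilizers are even, (R1) shows that a finite $\langle s,t\rangle$-orbit
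is a {\em $2k$-gon}. By this we mean a copy of the dihedral group of order
$2k$, with height given by length up to a shift, where $k$ divides $m(s,t)$.
The case $k=1$ means that $s$ and $t$ agree on the orbit. An element with
descents $s$ and $t$ is the top of such a polygon. Note that a power of $st$
which fixes one element of an $\langle s,t\rangle$-orbit fixes all of them.

\begin{lem}\label{lem:chain}
Let $H$ be even and quasiparabolic, and let $y=u_1\cdots u_nx_0$ be reduced,
with $u_i\in S$. Suppose that $u_i\cdots u_nx_0$ is $\{s,t\}$-minimal for each
$i$. If $g=(st)^k$ fixes $y$, then it fixes every element of $[x_0,y]$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:permute}, $g$ fixes each $u_i\cdots u_nx_0$, and hence a
maximal chain of $[x_0,y]$. By shellability, any other maximal chain is
reached from this one by changing one element at a time. So let $[a,b]$ have
length $2$ and intermediate elements $c,c'$, and suppose $g$ fixes $a,b,c$. If
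$c'$ lies in the $\langle s,t\rangle$-orbit of $a$ or of $b$, it is fixed.
Otherwise \eqref{eq:order} gives $a<gc'<b$. Since $gc'\ne gc=c$, we again have
$gc'=c'$.
\end{proof}

\section{A parity criterion}\label{sec:parity}

For any subgroup $H\subset W$, define $\nu=\nu_H:W\to\F_2[W/H]$ by
\[
\nu(w)=\sum_{r\in R(W),\ \ell(rw)<\ell(w)}[rwH].
\]
This is an image of the classical reflection cocycle (see \cite{Dyer}). From
the usual description of inversions we have
\begin{equation}\label{eq:nu}
\nu(1)=0,\qquad \nu(sw)=[wH]+s\nu(w)\quad(s\in S,\ w\in W).
\end{equation}
Thus $\nu(w)$ is the sum of the cosets obtained by deleting one letter from
any word for $w$. Induction on $\ell(w)$ gives
\begin{equation}\label{eq:cocycle}
\nu(wh)=\nu(w)+w\nu(h)\qquad(h\in H).
\end{equation}
In particular, the elements of $H$ on which $\nu$ vanishes form a subgroup.

\begin{thm}\label{thm:parity}
An even subgroup $H\subset W$ is quasiparabolic iff $\nu_H$ vanishes on $H$,
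or equivalently on a set of generators of $H$.
\end{thm}

\begin{proof}
If $H$ is quasiparabolic, then \eqref{eq:L} and \eqref{eq:nu} show that
$\nu(w)$ is the sum of the elements of $L(wH)$. This set is empty for
$w\in H$.

Conversely, suppose $\nu$ vanishes on $H$. By \eqref{eq:cocycle} it is a
function on $W/H$. Let $\kappa(x,y)\in\F_2$ be the coefficient of $[x]$ in
$\nu(y)$. Then \eqref{eq:nu} reads
\begin{equation}\label{eq:kappa}
\kappa(sx,sy)=\kappa(x,y)+\delta_{sx,y}.
\end{equation}
So $\kappa(x,y)+\kappa(y,x)$ is $W$-invariant, and equals $1$ when $y=sx$. It
therefore equals $1$ for every pair of neighbors. Computing $\nu(y)$ from a
reduced expression shows that $\kappa(x,y)=1$ forces $\hgt(x)<\hgt(y)$. Hence
for neighbors $x,y$ we have $\kappa(x,y)=1$ iff $\hgt(x)<\hgt(y)$. This gives
QP1, and \eqref{eq:kappa} gives QP2.
\end{proof}

\begin{cor}\label{cor:join}
The subgroup $H$ generated by any family of quasiparabolic subgroups $H_i$ is
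quasiparabolic.
\end{cor}

\begin{proof}
The projection $W/H_i\to W/H$ takes $\nu_{H_i}$ to $\nu_H$. If the $H_i$ are
even, it follows that $\nu_H$ vanishes on each of them, and the theorem
applies. In general the $\tilde H_i$ generate $\tilde H$, whose image in $W$
is $H$, so we may use (R2).
\end{proof}

\begin{cor}\label{cor:closure}
Let $H$ be quasiparabolic, and let $I\subset S$ be minimal with $H\subset W_I$.
Then $H$ is quasiparabolic in $W_I$, and $W_I$ is the intersection of all
conjugates of parabolic subgroups containing $H$. If $H$ is finite, so is
$W_I$.
\end{cor}

\begin{proof}
The first claim follows from (R1).

For the second, note that distinct reflections $r,r'$ cannot exchange the same
two elements of $W/W_J$. Indeed, let $w$ be the shortest element of the higher
coset. The projection to $W/W_J$ preserves Bruhat order, so $r$ and $r'$
delete different letters from a reduced word for $w$. Deleting both letters
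gives $rr'w$ or $r'rw$, which would be a shorter element of $wW_J$.

Now let $P\supset H$ be conjugate to $W_J$, and suppose first that $H$ is
even. For $h\in H$, project $\nu(h)=0$ to $W/P\cong W/W_J$. This gives
$\sum[rP]=0$, summed over the reflections with $\ell(rh)<\ell(h)$. The terms
with $r\notin P$ are distinct, so there are none. If $h=s_1\cdots s_n$ is
reduced, $P$ thus contains $s_1$, $s_1s_2s_1,\dots$, and so contains every
$s_i$. Hence $W_I\subset P$. If $H$ is not even, it is generated by its even
part and a simple reflection, and the same conclusion follows.

Finally, every finite subgroup lies in a conjugate of a finite parabolic
subgroup, by a theorem of Tits \cite[\S 4.5]{BB}.
\end{proof}

\section{The natural normal subgroup}\label{sec:normal}

For a quasiparabolic subgroup $H$, put
\[
N=\langle\, rr' : r,r'\in R(W),\ rH=r'H\ne H\,\rangle.
\]
This is an even normal subgroup of $H$. It is the group of \cite[\S 3]{RV},
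which is generated by the elements $w^{-1}srw$ with $\hgt(rwH)>\hgt(wH)$ and
$\hgt(srwH)<\hgt(swH)$.\footnote{In arXiv:1008.1037 these inequalities are
printed as weak ones. They must be read as strict, as they are in \S 4 of that
paper: otherwise $w=1$, $r\in H$, $s\notin H$ gives an element outside $H$.}
Those elements have our form by QP2. Conversely, given our $r,r'$, write
$r=w^{-1}sw$ with $\hgt(swH)>\hgt(wH)$, and use the reflection $wr'w^{-1}$.

\begin{thm}\label{thm:normal}
For every quasiparabolic subgroup $H$ of every Coxeter group, $N$ is
quasiparabolic.
\end{thm}

\begin{proof}
Let $p:W/N\to W/H$ be the projection. The group $A=H/N$ acts on $W/N$ on the
right. This action commutes with $W$ and is simply transitive on each fiber.
If $a\in W/N$ and $d=rp(a)$ is a neighbor of $p(a)$, put $a*d=ra$. By the
definition of $N$, this does not depend on the reflection $r$. For $w\in W$
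and $\gamma\in A$ we have
\[
w(a*d)=(wa)*(wd),\qquad (a\gamma)*d=(a*d)\gamma,\qquad (a*d)*p(a)=a.
\]
If $s\in S$ fixes $p(a)$, then $sa=a\rho$ for a unique $\rho\in A$, with
$\rho^2=1$, and we put $\lambda(s,a)=[\rho]\in\F_2[A]$. Otherwise put
$\lambda(s,a)=0$. In both cases $\lambda(s,sa)=\lambda(s,a)$. For any word
$w=s_1\cdots s_n$, induction using \eqref{eq:L} and \eqref{eq:nu} gives
\begin{equation}\label{eq:split}
\nu_N(w)=\sum_{d\in L(wH)}[(wN)*d]
+[wN]\cdot\sum_{i=1}^n\lambda(s_i,s_{i+1}\cdots s_nN).
\end{equation}
We will evaluate the last sum when $w$ is a reflection outside $H$.

Let $x,y$ be neighbors in $W/H$, let $p(a)=x$, and let $b=a*y$. Write $C$ for
the set of common neighbors of $x$ and $y$. For $d\in C$, define
$\gamma(d)\in A$ by $a*d=(b*d)\gamma(d)$. Let $\phi(a,b)\in\F_2[A]$ be the sum
of $[\gamma(d)]$ over the finitely many $d\in C$ lying between $x$ and $y$. We
claim that
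\begin{equation}\label{eq:phi}
\phi(sa,sb)+\phi(a,b)=\lambda(s,a)+\lambda(s,b)\qquad(s\in S).
\end{equation}
Applying $s$ to all of $a,b,d$ does not change $\gamma(d)$. By
\eqref{eq:order}, it changes whether $d$ lies between $x$ and $y$ exactly when
$d\in\{sx,sy\}$. So the left side of \eqref{eq:phi} is the sum of
$[\gamma(d)]$ over $d\in C\cap\{sx,sy\}$. There are three cases.

If $s$ fixes both $x$ and $y$, this sum is empty. If $sa=a\rho$, then
$sb=(sa)*y=b\rho$, so the right side also vanishes.

If $s$ fixes $x$ but not $y$, the only term is $d=sy$. With $sa=a\rho$ we have
$b*d=sb=(sa)*d=(a*d)\rho$, so $\gamma(d)=\rho$ as required. The case in which
$s$ fixes only $y$ is symmetric.

If $s$ fixes neither, the right side is $0$, and $sx\in C$ iff $sy\in C$.
Suppose both lie in $C$, and let $\gamma=\gamma(sx)$, so that
$sa=(b*sx)\gamma$. Then $a=((sb)*x)\gamma$, and hence
$a*sy=sb\gamma=(b*sy)\gamma$. The two terms are equal and cancel. This proves
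\eqref{eq:phi}.

Now let $r=s_1\cdots s_nss_n\cdots s_1$ be a reflection outside $H$. Put
$a_i=s_i\cdots s_1N$ and $b_i=s_i\cdots s_1rN$. Then $b_n=sa_n$ and
$p(a_n)\ne p(b_n)$, so $\lambda(s,a_n)=0$. Also $\phi(a_n,b_n)=0$, since the
two heights differ by $1$. For $w=r$, the last sum in \eqref{eq:split} is
therefore
\[
\sum_{i=1}^n\bigl(\lambda(s_i,a_{i-1})+\lambda(s_i,b_{i-1})\bigr)=\phi(N,rN).
\]
Thus $\nu_N(r)$ depends only on the coset $rN$. If $rr'$ is one of the
generators of $N$, we get $\nu_N(r)=\nu_N(r')$, and \eqref{eq:cocycle} gives
$\nu_N(rr')=0$. Theorem \ref{thm:parity} completes the proof.
\end{proof}

\begin{rem}
In particular, all the groups $z_W(\iota)$ attached to minimal perfect
involutions in \cite[\S 4]{RV} are quasiparabolic. This includes the family in
type $D_{2n}$ left open there.
\end{rem}

\section{Hecke algebra modules}\label{sec:hecke}

Put $q=v^2$ and $\xi=v-v^{-1}$. Let $\cH$ be the Hecke algebra of $W$ over
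$\Z[v^{\pm1}]$, with basis $T_w$ normalized by $T_s^2=1+\xi T_s$. Its bar
involution is the ring automorphism with $\bar v=v^{-1}$ and
$\overline{T_s}=T_s^{-1}=T_s-\xi$. Set $\epsilon_+=v$ and
$\epsilon_-=-v^{-1}$. By the deformation theorem of \cite[\S 7]{RV}, a
quasiparabolic set $X$ gives $\cH$-modules $M^\pm_X$ with basis $e_x$
$(x\in X)$ and action
\begin{equation}\label{eq:action}
T_se_x=\begin{cases}
e_{sx} & \hgt(sx)>\hgt(x)\\
\epsilon_\pm e_x & sx=x\\
e_{sx}+\xi e_x & \hgt(sx)<\hgt(x).
\end{cases}
\end{equation}
(The element $T(x)$ of \cite{RV} is $v^{\hgt(x)}e_x$.) We drop the sign when
stabilizers are even.

\begin{defn}[\cite{Mar}]
A {\em bar operator} on $M^\pm_{W/H}$ is an additive map $f\mapsto\bar f$
which fixes $e_H$ and satisfies $\overline{af}=\bar a\bar f$ for $a\in\cH$.
\end{defn}

Since $e_H$ generates the module, a bar operator exists iff the annihilator of
$e_H$ is stable under the bar involution.

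The conjecture of \cite[\S 8]{RV} asks for an isomorphism
$M^\pm_X\to M^\pm_{X^-}$ fixing $e_H$, where $X^-$ is $X=W/H$ with negated
heights. This is the same problem. Indeed, the antilinear map
$M^\pm_X\to M^\pm_{X^-}$ with $e_x\mapsto e_x$ carries the action of
$\overline{T_s}$ to that of $T_s$, so composing it with a bar operator gives
such an isomorphism. The isomorphism respects the forms over $\Z[q^{\pm1}]$,
because both are generated by $e_H$.

\begin{prop}\label{prop:converse}
Let $H$ be any even subgroup of $W$. If \eqref{eq:action} defines an
$\cH$-module on $W/H$ which has a bar operator, then $H$ is quasiparabolic.
\end{prop}

\begin{proof}
If $x=s_1\cdots s_nx_0$ is reduced, then
\[
\overline{e_x}=\overline{T_{s_1}}\cdots\overline{T_{s_n}}\,e_{x_0}
\equiv e_x-\xi\sum_i e_{s_1\cdots\widehat{s_i}\cdots s_nx_0}\pmod{\xi^2}.
\]
So $\nu$ takes the same value $\nu'(x)$ on all shortest elements of the coset
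$x$. We have $\nu'(sx)=[x]+s\nu'(x)$ when $\hgt(sx)>\hgt(x)$, and this
identity is unchanged on exchanging $x$ and $sx$. By \eqref{eq:nu},
$\nu(w)=\nu'(wH)$ for all $w$. Thus $\nu$ vanishes on $H$.
\end{proof}

To construct bar operators, we lift elements of $H$ to the Hecke algebra one
at a time.

\begin{defn}
Let $H$ be even and quasiparabolic. Let $\mathcal J_H$ be the left ideal of
all $a\in\cH$ such that $a$ and $\bar a$ annihilate $e_{H'}\in M_{W/H'}$, for
every even quasiparabolic $H'\supset H$. Let $\mathcal J_H(1)\subset\Z[W]$ be
its image at $v=1$, and put
\[
H^\flat=\{h\in H: h-1\in\mathcal J_H(1)\}.
\]
We call $H$ {\em tame} if $H^\flat=H$.
\end{defn}

Since $\mathcal J_H(1)$ is a left ideal, $H^\flat$ is a subgroup. For the same
reason, if an element of $\mathcal J_H$ specializes to $w-w'$, then
$w^{-1}w'\in H^\flat$.

\begin{lem}\label{lem:tame}
\begin{itemize}
\item[(1)] If $H$ is tame, then $M_{W/H}$ has a bar operator.
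\item[(2)] A subgroup generated by tame subgroups of parabolic subgroups of
$W$ is tame in $W$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $\mathcal I$ be the annihilator of $e_H$, and let $a\in\mathcal I$. At
$v=1$, $a$ annihilates the trivial coset in $\Z[W/H]$. Its image therefore
lies in $\sum_{h\in H}\Z[W](h-1)\subset\mathcal J_H(1)$. So $a=b+(v-1)a'$ with
$b\in\mathcal J_H$, and $a'\in\mathcal I$ because $M_{W/H}$ is torsion-free.
It follows that
$\bar{\mathcal I}e_H\subset(v-1)\bar{\mathcal I}e_H$. No nonzero element of a
free $\Z[v^{\pm1}]$-module is divisible by every power of $v-1$, so
$\bar{\mathcal I}e_H=0$.

(2) Let $H$ be generated by tame subgroups $H_i\subset W_{I_i}$. It is even,
and quasiparabolic by Theorem \ref{thm:parity}. If $H'\supset H$ is even and
quasiparabolic, then by (R1) the $W_{I_i}$-orbit of its trivial coset is
$W_{I_i}/K$, with $K\supset H_i$ even and quasiparabolic. Hence
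$\mathcal J_{H_i}\subset\mathcal J_H$, and $H_i\subset H^\flat$.
\end{proof}

We need two supplies of elements of $H^\flat$. The first adapts the comparison
of special matchings along dihedral orbits, due to Brenti, Caselli and
Marietti \cite{BCM}; see also the coherent matchings of \cite{Mari}.

\begin{lem}\label{lem:dihedral}
Let $H$ be even and quasiparabolic. If $(st)^k$ fixes $w'x_0$ for all
$w'\le w$, then $w^{-1}(st)^kw\in H^\flat$.
\end{lem}

\begin{proof}
Let $\Delta=T_sT_tT_s\cdots-T_tT_sT_t\cdots$, with $k$ factors in each
product. If $(st)^k$ fixes $c\in W/H'$, the orbit of $c$ is a $2k'$-gon with
$k'\mid k$. On its span, $T_s$ and $T_t$ satisfy the braid relation of length
$k'$, and hence that of length $k$. So do their inverses. Thus
$\Delta e_c=\bar\Delta e_c=0$. Both $T_we_{H'}$ and $\overline{T_w}e_{H'}$ are
combinations of the $e_{w'H'}$ with $w'\le w$, so
$\Delta T_w\in\mathcal J_H$.
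\end{proof}

The second supply is needed only in the presence of a label $4$ or $5$.

\begin{lem}\label{lem:special}
Let $m(s,t)=2$ and $m(s,u)=3$, and suppose one of the following holds:
\begin{itemize}
\item[(a)] $m(t,u)\in\{4,5\}$, $w=ut$, $h=su$;
\item[(b)] $m(t,u)=5$, $w=utus$, $h=tu$.
\end{itemize}
Put $\Theta=(T_s-T_t)T_w$. Let $c$ be an element of a quasiparabolic set with
even stabilizers. If $h$ and $w^{-1}stw$ fix $c$, then
$\Theta e_c=\bar\Theta e_c=0$.
\end{lem}

\begin{proof}
Put $\eta=-\xi$, $\alpha=T_s+T_t+\eta$ and $\beta=T_sT_t+1$. The element
$\Delta=T_s-T_t$ is bar-invariant, and $\Delta\alpha=\Delta\beta=0$. Write
$a\equiv b$ if $ae_c=be_c$.

In case (a), $T_u\equiv T_s$, so $\overline{T_w}\equiv T_w+\eta\alpha$.

In case (b), $T_u\equiv T_t$. We find
\begin{align*}
\overline{T_{us}}&\equiv T_{us}+\eta\alpha,&
\overline{T_t}\,\alpha&=\beta+\eta\alpha,\\
\overline{T_u}\,\alpha&\equiv T_{us}+1+\eta\alpha,&
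\overline{T_u}\,\beta&\equiv T_sT_{us}+T_t+\eta\beta,
\end{align*}
where the last congruence uses $T_uT_sT_u=T_sT_uT_s$. Hence
\begin{align*}
\overline{T_{tus}}&\equiv T_{tus}+\eta T_{us}+\eta\beta+\eta^2\alpha,\\
\overline{T_{utus}}&\equiv T_{utus}+\eta\alpha T_{us}+\eta^2\beta
+(\eta+\eta^3)\alpha.
\end{align*}
In both cases $\bar\Theta\equiv\Theta$, so it suffices to show that one of
them annihilates $e_c$.

If $sc=tc$, then $s,t,u$ all exchange $c$ and $sc$. Since $\Delta$ vanishes on
the span of this orbit, we are done. So assume that the
$\langle s,t\rangle$-orbit of $c$ is a square. We claim that the letters of
$w$, applied in turn to $c$, either all raise the height or all lower it. Then
$T_we_c$ or $\overline{T_w}e_c$ equals $e_{wc}$, which $\Delta$ annihilates.
To prove the claim we may negate heights, and so assume that the first step
goes up.

In case (a), $t$ raises $c$, so it also raises $sc=uc$. Thus the lower of
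$c,uc$ is the bottom of its $\langle t,u\rangle$-orbit. If this orbit had at
most four elements, then $wc=tuc=tsc$, which is not fixed by $st$. So it has
at least eight, and the second step also goes up.

In case (b), $s$ raises both $c$ and $tc=uc$. The lower of these two, $c_0$,
is $\{s,t,u\}$-minimal. Since $sc_0\ne tc_0=uc_0$, (R1) shows that $sc_0$ is
the bottom of its $\langle t,u\rangle$-orbit. If this orbit had two elements,
then $usc_0=tsc_0=suc_0$. As $su$ has order $3$, this would give $sc_0=uc_0$,
which is false. So the orbit is a $10$-gon. Since $sc$ is either $sc_0$ or
$tsc_0$, the remaining three steps go up.
\end{proof}

\section{Bar operators}\label{sec:bar}

We use two features of a connected admissible diagram with at least three
nodes, both immediate on inspection.
\begin{itemize}
\item[(D1)] If it is not simply-laced, it is one of the paths $B_n$, $F_4$,
$\tilde F_4$, $H_3$, $H_4$.
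\item[(D2)] Two nodes $s,t$ are both adjacent to at most one node $u$. After
deleting $s$ and $t$, the component of $u$ is a simply-laced path with $u$ at
one end, and no other node of it is adjacent to $s$ or $t$.
\end{itemize}
Recall also that in a group of type $A$ with consecutive nodes
$v_1,v_2,\dots$, an element with no left descent other than $v_1$ has the form
$v_1v_2\cdots v_i$, $i\ge0$.

\begin{thm}\label{thm:admissible}
Every even quasiparabolic subgroup $H$ of an admissible Coxeter group is tame.
\end{thm}

\begin{proof}
Call reduced expressions $wx_0=w'x_0$ equivalent if $w^{-1}w'\in H^\flat$.
Suppose that all reduced expressions of each element are equivalent. Then
sending a reduced expression $wx_0$ to $wH^\flat$ defines a $W$-equivariant
map $W/H\to W/H^\flat$, and so $H=H^\flat$.

Otherwise, let $x$ have least height among the elements with inequivalent
reduced expressions. As in \cite[\S 7]{RV}, we compare expressions by their
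first letters. By the choice of $x$, expressions with the same first letter
are equivalent, so we get an equivalence relation on $D(x)$ with at least two
classes. Call a pair of inequivalent descents {\em bad}. Two left descents of
a single reduced expression never form a bad pair.

For a bad pair $\{s,t\}$, the element $x$ is the top of a $2k$-gon with bottom
$y$, and $k$ is a proper divisor of $m(s,t)$. Each descent of $y$ is adjacent
to $s$ or $t$, since one commuting with both would be a descent of $x$
equivalent to both. By Lemmas \ref{lem:chain} and \ref{lem:dihedral}, some
reduced expression for $y$ passes through an element with a descent in
$\{s,t\}$. So $y$ has a reduced expression beginning
\[
u_1\cdots u_j\,a,\qquad a\in\{s,t\}.
\]
Take $j$ minimal, and put $p=u_1\cdots u_j$. Then $j\ge1$, no $u_i$ lies in
$\{s,t\}$, the left descents of $p$ lie in $D(y)$, and no right descent of $p$
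commutes with $a$.

\smallskip
{\em Step 1: every bad pair has $k=1$.}
Suppose $k\ge2$. The component of $s,t$ also contains $u_1$, so by (D1) it is
a path, $m(s,t)=4$ and $k=2$. Deleting $s$ and $t$ leaves at most two
simply-laced paths, and $p$ is a product of initial segments of these. The
condition on right descents forces $p=u$, a single node adjacent to $a$. Say
$a=s$, so that $y=usz$. Then
\[
x=ts\,us\,z=ut\,su\,z,
\]
so $u$ is a descent of $x$ equivalent to $t$. Hence $\{s,u\}$ is bad. Since
$m(s,u)=3$, we get $ux=sx=ty$, so $u$ raises $ty$. But $ty=utsz$ has $u$ as a
descent, a contradiction.

\smallskip
{\em Step 2: reduction to three nodes.}
Fix a bad pair $\{s,t\}$. Every descent of $x$ forms a bad pair with $s$ or
with $t$, so by Step 1 it takes $x$ to $y$. Therefore
\begin{equation}\label{eq:disjoint}
D(x)\cap D(y)=\emptyset.
\end{equation}
A descent of $y$ commuting with $s$ or $t$ would be a descent of $x=sy=ty$. So
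by (D2), $D(y)=\{u\}$, where $u$ is adjacent to both $s$ and $t$. Also by (D2),
$p$ is an initial segment of a path starting at $u$, and the condition on
right descents forces $p=u$. Say $a=t$, so that $t\in D(uy)$.

If $m(t,u)=3$, then $x$ has a reduced expression beginning $tut=utu$, contrary
to \eqref{eq:disjoint}. This finishes the proof in the simply-laced case.
Otherwise (D1) gives
\[
m(t,u)\in\{4,5\},\qquad m(s,u)=3,\qquad m(s,t)=2,
\]
and the same argument shows that $s\notin D(uy)$. Put $J=\{s,t,u\}$.

\smallskip
{\em Step 3: there is a $J$-minimal $z$ with $y=wz$,
$\hgt(y)=\ell(w)+\hgt(z)$ and $hz=z$, where $(w,h)$ is as in Lemma
\ref{lem:special}.}
By Step 2, $uy=tz_0$, where $z_0$ is the bottom of an
$\langle s,t\rangle$-square. By Lemma \ref{lem:permute}, $st$ permutes $L(y)$,
so
\[
sz_0=st\cdot tz_0\in L(y)=\{tz_0\}\cup uL(tz_0).
\]
Hence $z_1=usz_0$ lies in $L(tz_0)=\{z_0\}\cup tL(z_0)$. Comparing heights,
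$u\in D(sz_0)$ and $\hgt(z_1)=\hgt(z_0)$. If $z_1=z_0$, then $z=z_0$ gives
case (a).

Otherwise $tz_1\in L(z_0)$, so $t\in D(z_1)$. Also $sz_0$ is the top of an
$\langle s,u\rangle$-hexagon. Let $z$ be its bottom, so that
\[
z_0=usz,\qquad z_1=suz,\qquad y=utusz,\qquad x=tutusz.
\]
Since $u\notin D(x)$, we must have $m(t,u)=5$ and $t\notin D(sz)$. The latter
implies $tz\ne sz$ and $t\notin D(z)$. Thus $z$ is $J$-minimal.

Now $z_1$ has descents $s$ and $t$. If $sz_1=tz_1$, then $uz$ is
$\{s,t\}$-minimal and fixed by $st$. Lemma \ref{lem:permute} would then give
$sz=tz$, which is false. So $z_1$ is the top of a square, and $t\in D(uz)$.
Then $tuz$ lies in $W_Jz$ and has the same height as $z$, so $tuz=z$. This is
case (b).

\smallskip
{\em Step 4: the rest of the expression.}
Let $a_0$ be the last letter of $w$. Let $a_1,a_2,\dots$ be the nodes beyond
$a_0$ on the path, moving away from $u$. By (D1) there are at most two of
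them, and $m(a_{i-1},a_i)=3$. We claim that no reduced expression for $z$
begins $a_1\cdots a_ir$ with $r\in S$, $r\ne a_{i+1}$. We use induction on
$i$.

If $i=0$, then $r\notin J\cup\{a_1\}$, so $r$ commutes with $w$ and is a
second descent of $y$. If $i>0$ and $r$ commutes with $a_i$, we exchange these
two letters and apply the inductive hypothesis. Finally, suppose $r=a_{i-1}$.
In the resulting expression for $y$, replace $a_{i-1}a_ia_{i-1}$ by
$a_ia_{i-1}a_i$ and move the first $a_i$ to the front. This again gives a
second descent of $y$, which proves the claim.

So $z$ has a unique reduced expression $w'x_0$, with
$w'\in\{1,a_1,a_1a_2\}$, and every element along it is $J$-minimal. By Lemma
\ref{lem:permute}, the stabilizer $K$ of $z$ in $W_J$ fixes all of these
elements. If $w'=a_1a_2$, then $K$ permutes $L(z)=\{a_2x_0,a_1x_0\}$, so it
fixes $a_1x_0$ as well. In every case, $K$ fixes $w''x_0$ for all
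$w''\le w'$.

The group $K$ contains $h$ and $w^{-1}stw$. Lemma \ref{lem:special} therefore
applies to every coset $w''H'$ with $w''\le w'$ and $H'\supset H$ even and
quasiparabolic. This shows that $\Theta T_{w'}\in\mathcal J_H$. Its
specialization is $sww'-tww'$, so $s$ and $t$ are equivalent, a contradiction.
\end{proof}

\begin{thm}\label{thm:main}
Let $W$ be any Coxeter group. Suppose $H\subset W$ is generated by subgroups
$H_i$, each quasiparabolic in an admissible parabolic subgroup $W_{I_i}$. Then
$H$ is quasiparabolic, and both $M^+_{W/H}$ and $M^-_{W/H}$ have bar
operators.
\end{thm}

\begin{proof}
The groups $W_{I_i}\times A_1$ are admissible, so each $\tilde H_i$ is tame in
the corresponding group. The $\tilde H_i$ generate $\tilde H$. By Lemma
\ref{lem:tame}, $\tilde H$ is tame and $M=M_{\tilde W/\tilde H}$ has a bar
operator. By (R2), $H$ is quasiparabolic.

We have $s\tilde x=\widetilde{sx}$ if $sx\ne x$, and $s\tilde x=s_0\tilde x$
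if $sx=x$. So $e_x\mapsto e_{\tilde x}$ induces isomorphisms of $\cH$-modules
\[
M^\pm_{W/H}\cong M/(T_{s_0}-\epsilon_\pm)M.
\]
The elements $T_{s_0}-\epsilon_\pm$ are bar-invariant, so the bar operator
descends to both quotients. (A similar use of the double cover appears in
\cite[\S 3]{Mar}.)
\end{proof}

\begin{cor}\label{cor:finite}
The conjecture of \cite[\S 8]{RV} holds for every quasiparabolic subgroup of
an admissible group, and in particular of a finite group. In an arbitrary
Coxeter group, it holds for every subgroup generated by finite quasiparabolic
subgroups.
\end{cor}

\begin{proof}
The first claim is the case $I_i=S$. The second follows from Corollary
\ref{cor:closure}.
\end{proof}

\begin{cor}
An even subgroup $H$ of an admissible group $W$ is quasiparabolic iff
\eqref{eq:action} defines an $\cH$-module on $W/H$ which has a bar operator.
\end{cor}

\begin{proof}
Combine the theorem with Proposition \ref{prop:converse}.
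\end{proof}

\begin{rem}
By \cite[\S 3]{Mar}, a module $M^\pm_{W/H}$ with a bar operator has a unique
bar-invariant basis $C_x\in e_x+\sum_{y<x}v^{-1}\Z[v^{-1}]e_y$, and this basis
defines a $W$-graph. These conclusions now hold for every $H$ in Theorem
\ref{thm:main}.
\end{rem}

\section{Examples}\label{sec:egs}

\begin{eg}
Corollary \ref{cor:finite} covers all the sporadic subgroups of finite groups
in \cite[\S 9]{RV}, such as the copy of $H_4$ of index $48384$ in $E_8$. It
also covers the actions of $\tilde A_7$, $\tilde E_7\times A_1$ and
$\tilde E_8\times A_1$ described there, on $30$, $270$ and $4050$ points. One
may place such subgroups on any overlapping subdiagrams of a Coxeter diagram.
The group they generate is then quasiparabolic, and its modules have bar
operators.
\end{eg}

\begin{eg}
Theorem \ref{thm:parity} often tests a subgroup in a line. In $B_3$ or $H_3$,
with $s,t,u$ as in Lemma \ref{lem:special}, let $H$ be generated by $su$ and
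$(sut)^{-1}(tut)$. Then $\nu(su)=[uH]+[sH]=0$. Since $suH=H$ and $stH=tuH$, we
also have
\[
\nu(sut)=[utH]+[stH]+[suH]=[utH]+[tuH]+[H]=\nu(tut).
\]
By \eqref{eq:cocycle}, $\nu$ vanishes on both generators, so $H$ is
quasiparabolic.
\end{eg}

\begin{eg}\label{eg:limit}
In $\tilde A_3$, opposite nodes $s,t$ are both adjacent to the other two nodes
$u,u'$. So (D2) fails, and Step 2 of the proof of Theorem \ref{thm:admissible}
does not exclude $p=uu'$. For $\tilde A_3$ and the other affine types missing
from \eqref{eq:list}, namely $\tilde B_n$, $\tilde C_n$, $\tilde D_n$ and
$\tilde G_2$, Theorem \ref{thm:main} applies to every quasiparabolic subgroup
generated by its intersections with proper parabolic subgroups. We have not
proved the conjecture for their remaining quasiparabolic subgroups.
\end{eg}

\begin{thebibliography}{99}

\bibitem{BB} A. Bj\"orner and F. Brenti, {\em Combinatorics of Coxeter
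groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BCM} F. Brenti, F. Caselli and M. Marietti, Special matchings and
Kazhdan--Lusztig polynomials, {\em Adv. Math.} 202 (2006), 555--601.

\bibitem{Deo} V. V. Deodhar, On some geometric aspects of Bruhat orderings II.
The parabolic analogue of Kazhdan--Lusztig polynomials, {\em J. Algebra} 111
(1987), 483--506.

\bibitem{Dyer} M. Dyer, Reflection subgroups of Coxeter systems,
{\em J. Algebra} 135 (1990), 57--73.

\bibitem{KL} D. Kazhdan and G. Lusztig, Representations of Coxeter groups and
Hecke algebras, {\em Invent. Math.} 53 (1979), 165--184.

\bibitem{Lu} D. Lu, {\em Quasiparabolic subgroups of Coxeter groups and their
Hecke algebra module structures}, Ph.D. thesis, California Institute of
Technology, 2017.

\bibitem{Mar} E. Marberg, Bar operators for quasiparabolic conjugacy classes
in a Coxeter group, {\em J. Algebra} 453 (2016); arXiv:1408.0589.

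\bibitem{Mari} M. Marietti, Kazhdan--Lusztig $R$-polynomials for pircons,
arXiv:1907.00858.

\bibitem{RV} E. M. Rains and M. J. Vazirani, Deformations of permutation
representations of Coxeter groups, {\em J. Algebraic Combin.} 37 (2013),
455--502; arXiv:1008.1037.

\bibitem{Zha} Y. Zhang, Quasiparabolic Gelfand models for finite irreducible
Coxeter groups and their canonical Hecke structures, arXiv:2609.15235.

\end{thebibliography}

\end{document}
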